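\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\Sph{\mathbb{S}}
\def\V{\mathcal{V}}
\def\la{\langle}
\def\ra{\rangle}
\def\alt{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
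\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pluricanonical sections of quotients of Lie groups]{On the pluricanonical sections of compact quotients of Lie groups and a question in hypercomplex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Kodaira dimension of every compact quotient $\Gamma\backslash G$ of a Lie group with an invariant complex structure, in terms of the Koszul 1-form $\psi$ and the lattice $\Gamma$. First we show that on a complex solvmanifold a nonzero section of a power of the canonical bundle has no zeros, and we give a necessary and sufficient condition for its existence. For arbitrary $G$, we prove that one nonzero pluricanonical section makes the canonical bundle semiample. The Kodaira dimension is then half the rank of $d\psi$, and the canonical model is a locally symmetric variety. Finally, we prove that any compact hypercomplex manifold $(M^{4n},\{J_1,J_2,J_3\})$ whose three canonical bundles are holomorphically torsion is an $\SL(n,\HH)$-manifold. This settles the case of a question of Verbitsky left open by Andrada and Tolcachier.
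\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact complex manifold with canonical bundle $K_M$. The holomorphic sections of the powers $K_M^k$, $k\geq 1$, are called pluricanonical, and the growth of their number with $k$ is measured by the Kodaira dimension $\kappa(M)$, which is $-\infty$ when all of them vanish. The bundle $K_M$ is \textit{semiample} if some positive power is generated by its global sections, and \textit{holomorphically torsion} if some positive power is trivial. Both properties are in general much stronger than $\kappa(M)\geq 0$, as the blow-up of a complex torus shows.

Many non-K\"ahler manifolds arise as compact quotients $\Gamma\backslash G$ of a simply connected Lie group with a left invariant complex structure $J$. When $G$ is nilpotent the canonical bundle is trivial \cite{BDV}. For general $G$, Andrada and Tolcachier \cite{AT} studied this bundle by means of the Koszul 1-form $\psi(x)=\Tr(J\ad x)$ on the Lie algebra $\g$ of $G$. The known results closest to ours are the following.
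\begin{itemize}
\item The canonical bundle has an invariant trivializing section if and only if $\psi=0$ \cite[\S3]{AT}. If it is holomorphically torsion, then $\psi([\g,\g])=0$ \cite[Theorem 5.3]{AT}.
\item In real dimension six, the Lie algebras of the complex solvmanifolds with trivial canonical bundle have been classified \cite{FOU,Tol}.
\item The Kodaira dimension has been computed for particular families, such as certain quotients of simple Lie groups \cite{GP} and the Kodaira--Thurston manifolds \cite{HP}. When the first Bott--Chern class is known to vanish, $\kappa(M)\geq0$ implies that $K_M$ is torsion \cite[Theorem 1.4]{To}.
\end{itemize}

The obstruction in \cite{AT} gives no information about sections that have zeros. Moreover, its vanishing does not guarantee any section, as one sees by writing a threefold of Magn\'usson (see \cite[Example 3.1]{To}) as a solvmanifold.

\begin{example}\label{ex:intro}
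Let $\alpha=e^{\lambda}$ be a root of $x^2-(1+i)x+1$. According to \cite[Example 3.1]{To}, the vectors $(\alpha^j,\bar\alpha^{-j})$, $0\leq j\leq 3$, span a lattice $\Lambda\subset\C^2$ preserved by $\operatorname{diag}(\alpha,\bar\alpha^{-1})$, and $\bar\alpha/\alpha$ is not a root of unity. Let $G=\C\ltimes\C^2$, where $z=s+it$ acts by $\operatorname{diag}(e^{s\lambda},e^{-s\bar\lambda})$. The complex structure of $\C^3$ is left invariant on $G$, and $\Gamma=\Z[i]\ltimes\Lambda$ is a lattice. The Koszul form is $\psi=-4(\operatorname{Im}\lambda)\,ds$, so $\psi([\g,\g])=0$. Nevertheless $\kappa(\Gamma\backslash G)=-\infty$. The reason is that the character $\chi=e^{-s(\lambda-\bar\lambda)}$ of $G$, whose differential is $\frac i2\psi$, has infinite order on $\Gamma$.
\end{example}

Thus a complete answer has to involve the lattice as well as the Lie algebra. In this article we give such an answer, with no restriction on $G$, on $J$ or on the dimension.

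In \S\ref{S:obs} we show that the matrix coefficient of a holomorphic section of $K_M^k$ in $L^2(\Gamma\backslash G)$ is the $(-k)$-th power of a minor of the adjoint representation (Proposition \ref{prop:coefficient}). We deduce that a nonzero section, with or without zeros, forces $\psi$ to vanish on the whole nilradical of $\g$ (Theorem \ref{thm:obstruction}).

In \S\ref{S:solv} we apply this to complex solvmanifolds. For every integer $k\neq0$ we obtain (Theorem \ref{thm:solv})
\[ H^0(M,K_M^k)\neq0\iff K_M^k\text{ is trivial}\iff \psi([\g,\g])=0\ \text{ and }\ \chi^k|_\Gamma=1, \]
where $\chi$ is the character of $G$ with differential $\frac i2\psi$. In particular, no complex solvmanifold has positive Kodaira dimension. We also bound the order of a torsion canonical bundle in terms of the dimension (Corollary \ref{cor:solv}).

In \S\ref{S:general} we prove our main result, Theorem \ref{thm:main}. For an arbitrary compact quotient $M=\Gamma\backslash G$, it gives a necessary and sufficient condition for $\kappa(M)\geq0$. It also shows that in this case $K_M$ is semiample, $\kappa(M)=\frac12\rank d\psi$, and the canonical model of $M$ is a compact quotient of a Hermitian symmetric space of noncompact type. The optimal bound $\kappa(M)\leq\frac23\dim_\C M$ follows (Corollary \ref{cor:bound}).

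In the last section we turn to a question of Verbitsky \cite{Ve}: is a compact hypercomplex manifold with trivial canonical bundle an $\SL(n,\HH)$-manifold? The answer is negative when triviality is assumed for one complex structure \cite[Example 6.3]{AT}, and the case where it is assumed for $J_1$, $J_2$ and $J_3$ was left open in \cite[Remark 6.4]{AT}. We show that in this case the answer is positive, for all compact hypercomplex manifolds (Theorem \ref{thm:three}). For invariant structures on $\Gamma\backslash G$ it is even enough that two non-opposite complex structures have nonnegative Kodaira dimension (Theorem \ref{thm:two}).

\section{Preliminaries}\label{S:prelim}

Throughout, $G$ is a connected and simply connected Lie group with Lie algebra $\g$, the subgroup $\Gamma\subset G$ is a uniform lattice (that is, discrete and cocompact), and $M=\Gamma\backslash G$. The only exception is \S\ref{S:hcpx}, where other manifolds $M$ also appear. We call $M$ a solvmanifold when $G$ is solvable. Triviality of a line bundle is always meant holomorphically. For standard facts on semisimple Lie algebras and symmetric spaces we refer to \cite{He}.

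\subsection{Lattices}
Let $\fr$ and $\n$ be the radical and the nilradical of $\g$, and let $N\subset G$ be the connected subgroup with Lie algebra $\n$. Recall that $[\g,\fr]\subset\n$ and that $\ad x$ is nilpotent for $x\in\n$. We will need the following two theorems, due to Mostow and Borel respectively.

\begin{theorem}[\cite{Mo}, see also \cite{Ge}]\label{thm:mostow}
If $\g$ has no compact simple ideal, then $\Gamma\cap N$ is a uniform lattice in $N$.
\end{theorem}

\begin{theorem}[{\cite[Chapter V]{Ra}}]\label{thm:borel}
Let $S$ be a connected semisimple Lie group without compact factors and let $\Lambda$ be a closed subgroup such that $\Lambda\backslash S$ has a finite invariant measure. Then every $\Ad(\Lambda)$-invariant subspace of $\operatorname{Lie}(S)$ is an ideal.
\end{theorem}

Since $G$ has a lattice, it is unimodular, and $M$ carries a probability measure invariant under right translations. We identify functions on $M$ with left $\Gamma$-invariant functions on $G$. The operators $(R_gf)(g')=f(g'g)$ form a unitary representation of $G$ on $L^2(M)$, whose inner product $\la\cdot,\cdot\ra$ is taken linear in the first variable. Elements of $\g_\C$ act on functions as left invariant vector fields.

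\subsection{Invariant complex structures}
Let $J$ be a left invariant complex structure on $G$, with $\dim_\R G=2n$. Its eigenspaces $\g^{1,0}$ and $\g^{0,1}$ are subalgebras of $\g_\C$. As $\g$ is unimodular, the \textit{Koszul $1$-form} \cite{Ko} is
\[ \psi(x)=\Tr(J\ad x),\qquad x\in\g, \]
and we extend it linearly to $\g_\C$. If $\sigma$ is a nonzero left invariant $(n,0)$-form, the formula for $d\sigma$ in \cite[\S3]{AT} reads
\begin{equation}\label{eq:dsigma}
d\sigma=\tfrac i2\,\psi\wedge\sigma .
\end{equation}
Differentiating, we get $d\psi\wedge\sigma=0$, so the real form $d\psi$ has type $(1,1)$. Hence
\[ Q(x,y):=\psi([x,Jy]) \]
is symmetric and $J$-invariant. Up to a constant factor, it is the Chern--Ricci tensor of any invariant Hermitian metric (see \cite[\S5]{AT}). Its kernel is the $J$-invariant subalgebra
\[ \h:=\{x\in\g\mid \psi([x,\g])=0\}. \]
The conditions $\psi([\g,\g])=0$, $d\psi=0$, $Q=0$ and $\h=\g$ are equivalent.

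Given $k\in\Z$, we write $D_W=W+\frac{ik}2\psi(W)$ for $W\in\g_\C$. By \eqref{eq:dsigma}, the map $f\mapsto f\sigma^k$ identifies $H^0(M,K_M^k)$ with
\[ \V_k:=\{f\in C^\infty(M,\C)\mid D_Wf=0\text{ for all }W\in\g^{0,1}\}. \]
The elements of $\V_k$ are real analytic, because $J$ and $\sigma$ are. The formal adjoint of $D_W$ is $-D_{\overline W}$, and
\begin{equation}\label{eq:comm}
[D_W,D_{W'}]=D_{[W,W']}-\tfrac{ik}2\psi([W,W']).
\end{equation}

\section{An algebraic obstruction for the existence of pluricanonical sections}\label{S:obs}

In this section we prove that $\psi(\n)=0$ whenever some nonzero power of $K_M$ has a nonzero section. A function in $\V_k$ is a common eigenvector of $\g^{0,1}$ in a unitary representation. Such vectors are known as coherent states, and our first lemma is a standard computation in their theory (see \cite{Li,Ne}).

\begin{lemma}\label{lem:positive}
Let $k\neq0$ and $f\in\V_k$ with $\|f\|=1$. Then:
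\begin{enumerate}
\item[(i)] $\la D_Wf,f\ra=0$ for all $W\in\g_\C$;
\item[(ii)] $4\|D_xf\|^2=k\,Q(x,x)$ for all $x\in\g$.
\end{enumerate}
In particular, $kQ$ is positive semidefinite and $\h=\{x\in\g\mid D_xf=0\}$.
\end{lemma}

\begin{proof}
Statement (i) is clear for $W\in\g^{0,1}$, and it follows for $W\in\g^{1,0}$ by taking adjoints. Set $Z=x-iJx$, so that $2D_xf=D_Zf$ and $[\overline Z,Z]=-2i[x,Jx]$. By \eqref{eq:comm} and (i),
\[ \|D_Zf\|^2=-\la[D_{\overline Z},D_Z]f,f\ra=\tfrac{ik}2\psi([\overline Z,Z])=k\,Q(x,x). \]
The last assertion holds because the null vectors of a semidefinite form make up its kernel.
\end{proof}

We now use a feature special to the canonical bundle. Choose $v\in\alt^n\g^{0,1}$ with $\bar\sigma(v)=1$ and define
\[ F:G\to\C,\qquad F(g)=\bar\sigma(\Ad_gv). \]
This is a matrix coefficient of the finite-dimensional representation $\alt^n\g_\C$. Let $Z^r$ denote the right invariant vector field defined by $Z\in\g_\C$. For $j\in\Z$ we consider the following system for a function $\Phi$ on $G$:
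\begin{equation}\tag{$E_j$}
W\Phi=\tfrac{ij}2\psi(W)\Phi\quad(W\in\g^{0,1}),\qquad Z^r\Phi=\tfrac{ij}2\psi(Z)\Phi\quad(Z\in\g^{1,0}).
\end{equation}

\begin{lemma}\label{lem:F}
The function $F$ solves $(E_1)$, and $F(1)=1$, $dF_1=\frac i2\psi$. Any real analytic solution $\Phi$ of $(E_j)$ satisfies $\Phi=\Phi(1)F^j$ if $j\geq0$, and $\Phi F^{-j}=\Phi(1)$ if $j<0$.
\end{lemma}

\begin{proof}
The projection onto $\g^{0,1}$ along $\g^{1,0}$ is $\frac12(1+iJ)$. By unimodularity,
\[ \Tr\big(\tfrac12(1+iJ)\ad X\big)=\tfrac i2\psi(X),\qquad X\in\g_\C. \]
For $X=W\in\g^{0,1}$ this is the trace of $\ad W$ on $\g^{0,1}$, so $(\ad W)v=\frac i2\psi(W)v$. For $X=Z\in\g^{1,0}$ it is the trace of $\ad Z$ on $\g_\C/\g^{1,0}$. Since $\bar\sigma$ is a volume form on this quotient, $\bar\sigma\circ\ad Z=\frac i2\psi(Z)\bar\sigma$ on $\alt^n\g_\C$. These two identities give $(E_1)$, and evaluating at the identity gives $dF_1$.

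If $\Phi$ solves $(E_j)$, then near the identity $\Phi F^{-j}$ is annihilated by all the fields $W$ and $Z^r$. These span the complexified tangent space at the identity, hence also nearby. Thus $\Phi F^{-j}$ is constant near the identity, and we conclude by analyticity.
\end{proof}

\begin{proposition}\label{prop:coefficient}
Let $k\neq 0$ and $f\in\V_k$ with $\|f\|=1$. Then
\begin{equation}\label{eq:coefficient}
\la R_gf,f\ra=F(g)^{-k}\qquad\text{for all }g\in G.
\end{equation}
In particular, if $k>0$ then neither $F$ nor $\la R_gf,f\ra$ has a zero on $G$.
\end{proposition}

\begin{proof}
The function $\Phi(g)=\la R_gf,f\ra$ is real analytic, since $f$ is real analytic and $M$ is compact. For $W\in\g^{0,1}$ and $Z\in\g^{1,0}$ we have
\begin{align*}
\big(W+\tfrac{ik}2\psi(W)\big)\Phi(g)&=\la R_gD_Wf,f\ra=0,\\
\big(Z^r+\tfrac{ik}2\psi(Z)\big)\Phi(g)&=\la D_ZR_gf,f\ra=-\la R_gf,D_{\overline Z}f\ra=0.
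\end{align*}
So $\Phi$ solves $(E_{-k})$ with $\Phi(1)=1$, and Lemma \ref{lem:F} applies.
\end{proof}

The absence of zeros restricts the behaviour of $\psi$ on compact subalgebras.

\begin{lemma}\label{lem:weyl}
Assume that $\V_k\neq0$ for some $k>0$. Let $\g=\s\ltimes\fl$, with $\s$ semisimple and $\psi([\s,\fl])=0$. Write $\psi|_\s=B(z,\cdot)$, where $z\in\s$ and $B$ is the Killing form of $\s$. If $\fu\subset\s$ is a subalgebra which contains $z$ and on which $B$ is negative definite, then $z$ is central in $\fu$.
\end{lemma}

\begin{proof}
Let $\ft$ be a maximal abelian subalgebra of the compact Lie algebra $\fu$ with $z\in\ft$. For $x\in\ft$ we have $\psi([x,\s])=B([z,x],\s)=0$, so $\ft\subset\h$. Any element $w$ of the Weyl group of $(\fu,\ft)$ is the restriction of some $\Ad_g$, with $g$ in the subgroup generated by $\exp\fu$.

Take $0\neq f\in\V_k$ and $x\in\ft$, and put $y=wx\in\ft$. By Lemma \ref{lem:positive},
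\[ yf=-\tfrac{ik}2\psi(y)f,\qquad y(R_gf)=R_g(xf)=-\tfrac{ik}2\psi(x)R_gf. \]
Thus $f$ and $R_gf$ are eigenvectors of the skew-symmetric operator $y$. They are not orthogonal, by Proposition \ref{prop:coefficient}, so $\psi(wx)=\psi(x)$. As $B$ is definite on $\ft$, the Weyl group fixes $z$. Hence every root of $\fu$ vanishes on $z$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
If $H^0(M,K_M^k)\neq0$ for some integer $k\neq0$, then $\psi(\n)=0$. In particular, $\psi([\g,\fr])=0$.
\end{theorem}

\begin{proof}
Fix $f\in\V_k$ with $\|f\|=1$. Suppose first that $k<0$. Then $F$ is bounded, by \eqref{eq:coefficient}. For $x\in\n$ the function $F(\exp tx)$ is a polynomial in $t$, so it is constant, and its derivative $\frac i2\psi(x)$ at $t=0$ vanishes. From now on $k>0$.

\smallskip
\textit{Step 1: compact factors.} Let $\fc$ be the sum of the compact simple ideals of $\g$. Then $\g=\fc\oplus\g_1$ and $G=C\times G_1$, where $C$ is compact and $\g_1$ has no compact simple ideal. Lemma \ref{lem:weyl} with $\s=\fu=\fc$ gives $\psi(\fc)=0$. Hence $\fc\subset\h$, and $f$ is $C$-invariant by Lemma \ref{lem:positive}. So $f$ is left invariant under $\Gamma C=C\times\Gamma_1$, where the projection $\Gamma_1$ of $\Gamma$ is a uniform lattice in $G_1$. By Theorem \ref{thm:mostow}, $\Delta=\Gamma_1\cap N$ is a uniform lattice in $N$. It is normalized by $\Gamma C$.

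For a continuous left $\Gamma C$-invariant function $u$ on $G$, put
\[ \Pi u(g)=\int_{\Delta\backslash N}u(ag)\,da, \]
using the invariant probability measure. The function $\Pi u$ is left invariant under $\Gamma C$ and under $N$, and $\Pi$ commutes with right translations. Therefore $\Pi f\in\V_k$. As $N$ is normal, we also have $x(\Pi f)=0$ for $x\in\n$. If $\Pi f\neq0$, then Lemma \ref{lem:positive}(i) applied to $\Pi f/\|\Pi f\|$ gives $\psi(\n)=0$. It remains to rule out $\Pi f=0$.

\smallskip
\textit{Step 2: a contraction.} Let $\mathcal B$ be the Banach space of continuous left $\Gamma C$-invariant functions $u$ with $\Pi u=0$, with the supremum norm. Choose a compact set $E\subset G$ with $\Gamma E=G$ and a relatively compact Borel fundamental domain $A_0$ for $\Delta$ in $N$. Let $A\subset N$ be a compact set containing $g^{-1}A_0g$ for all $g\in E$, and let $\mu$ be the Haar measure of $N$ normalized by $\mu(A)=1$. Since $E$ is compact, there is $\varepsilon>0$ with $\mu(g^{-1}A_0g)\geq\varepsilon$ for all $g\in E$.

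Consider the operator $T_0=\int_AR_a\,d\mu(a)$ on $\mathcal B$. For $u\in\mathcal B$ and $g\in E$, the integral of $a\mapsto u(ga)$ over $g^{-1}A_0g$ is a multiple of $\Pi u(g)=0$. Hence $|T_0u(g)|\leq(1-\varepsilon)\|u\|_\infty$, and so $\|T_0\|\leq1-\varepsilon$.

\smallskip
\textit{Step 3: conclusion.} Let $\tau$ be the representation of $G$ on $V=(\alt^n\g_\C)^{\otimes k}$, and let
\[ T=\int_AR_a\otimes\tau(a)\,d\mu(a) \]
act on $\mathcal B\otimes V$. By Engel's theorem, $V$ has a basis in which $\tau(N)$ is upper triangular with ones on the diagonal. In this basis $T$ is a triangular matrix of bounded operators with all diagonal entries equal to $T_0$. Its spectral radius is therefore less than one, and $T^m\to0$.

Suppose that $\Pi f=0$, so that $f\in\mathcal B$. Define a bounded functional on $\mathcal B\otimes V$ by $\ell(u\otimes w)=\la u,f\ra\,\bar\sigma^{\otimes k}(w)$. By \eqref{eq:coefficient}, for every $m\geq 1$,
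\[ \ell\big(T^m(f\otimes v^{\otimes k})\big)=\int_{A^m}\la R_{a_1\cdots a_m}f,f\ra\,F(a_1\cdots a_m)^k\,d\mu(a_1)\cdots d\mu(a_m)=1. \]
This contradicts $T^m\to0$.
\end{proof}

\section{Complex solvmanifolds with pluricanonical sections}\label{S:solv}

In this section we compute the sections of all the powers of the canonical bundle of a complex solvmanifold. Whenever $\psi([\g,\g])=0$, we denote by $\chi:G\to\Sph^1$ the character with differential $\frac i2\psi$.

\begin{theorem}\label{thm:solv}
Let $(M=\Gamma\backslash G,J)$ be a complex solvmanifold and let $k\neq0$ be an integer. The following are equivalent:
\begin{enumerate}
\item[(i)] $H^0(M,K_M^k)\neq0$;
\item[(ii)] $K_M^k$ is trivial;
\item[(iii)] $\psi([\g,\g])=0$ and $\chi(\gamma)^k=1$ for all $\gamma\in\Gamma$.
\end{enumerate}
In this case $H^0(M,K_M^k)$ is spanned by $\chi^{-k}\sigma^k$. In particular, $\kappa(M)\in\{-\infty,0\}$. The equivalence of {\rm(ii)} and {\rm(iii)} also holds when $G$ is not solvable.
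\end{theorem}

\begin{proof}
Suppose that $\psi([\g,\g])=0$. By Lemma \ref{lem:positive}, any $f\in\V_k$ satisfies $D_xf=0$ for all $x\in\g$, so $f=f(1)\chi^{-k}$. Thus $\V_k=\C\chi^{-k}$ if $\chi^k|_\Gamma=1$, and $\V_k=0$ otherwise. It remains to see that each of (i) and (ii) implies $\psi([\g,\g])=0$. For (i) this is Theorem \ref{thm:obstruction}, since $\fr=\g$. If (ii) holds, with $G$ arbitrary, then $\V_k$ and $\V_{-k}$ are both nonzero, and $Q=0$ by Lemma \ref{lem:positive}.
\end{proof}

The form $\chi^{-1}\sigma$ is the one constructed in \cite[Proposition 5.10]{AT}. The theorem shows that, up to constants, its powers are the only possible pluricanonical sections. The values of $\chi$ are constrained by the next lemma, which does not need solvability.

\begin{lemma}\label{lem:eigen}
If $\psi([\g,\g])=0$, then $F=\chi$. Moreover, for $g\in G$ and $x\in\g$, the numbers $\chi(g)$ and $\frac i2\psi(x)$ are eigenvalues of $\Ad_g$ and $\ad x$, respectively, acting on $\alt^n\g_\C$.
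\end{lemma}

\begin{proof}
The character $\chi$ solves $(E_1)$, so $F=\chi$ by Lemma \ref{lem:F}. It follows that $\bar\sigma(\Ad_g^mv)=\chi(g)^m$ and $\bar\sigma((\ad x)^mv)=(\frac i2\psi(x))^m$ for all $m\geq0$. Now apply the Cayley--Hamilton theorem.
\end{proof}

\begin{corollary}\label{cor:solv}
Let $(M=\Gamma\backslash G,J)$ be a complex solvmanifold of complex dimension $n$ with $\kappa(M)\geq0$.
\begin{enumerate}
\item[(i)] If $G$ is completely solvable, then $\psi=0$, so the invariant form $\sigma$ trivializes $K_M$.
\item[(ii)] In general, the order $m$ of $K_M$ satisfies $\varphi(m)\leq\binom{2n}{n}$, where $\varphi$ is Euler's function.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:solv}, Lemma \ref{lem:eigen} applies. In case (i) the eigenvalues of $\ad x$ are real, whereas $\frac i2\psi(x)$ is imaginary. For (ii), the group $\chi(\Gamma)$ is cyclic of order $m$, so some $\chi(\gamma)$ is a primitive $m$-th root of unity. The map $\Ad_\gamma$ preserves the rational structure of $\n$ defined by the lattice $\Gamma\cap N$, and it is the identity on $\g/\n$. Hence its characteristic polynomial has rational coefficients, both on $\g$ and on $\alt^n\g$. The latter polynomial has degree $\binom{2n}n$ and vanishes at $\chi(\gamma)$.
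\end{proof}

For completely solvable groups of dimension six, compare (i) with \cite{Tol}.

\section{Semiampleness of the canonical bundle of compact quotients}\label{S:general}

We now let $G$ be arbitrary, so that positive Kodaira dimension can occur. We first describe the Lie algebras involved and then find the conditions on the lattice.

Let $\fl$ be the largest ideal of $\g$ contained in $\h$. Put $\s=\g/\fl$ and $\fu=\h/\fl$, let $S$ be the adjoint group of $\s$, and let $p:G\to S$ be the natural surjection.

\begin{definition}\label{def:sym}
We say that $(\g,J)$ is of \textit{symmetric type} if:
\begin{enumerate}
\item[(S1)] $Q$ is positive semidefinite;
\item[(S2)] $[x,Jy]-J[x,y]\in\h$ for all $x\in\h$ and $y\in\g$;
\item[(S3)] $\s$ is semisimple without compact factors, and $\fu$ is the Lie algebra of a maximal compact subgroup $U$ of $S$.
\end{enumerate}
We allow $\s=0$, which is the case $\psi([\g,\g])=0$.
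\end{definition}

\begin{proposition}\label{prop:sym}
If $\kappa(M)\geq0$, then $(\g,J)$ is of symmetric type.
\end{proposition}

\begin{proof}
Take $0\neq f\in\V_k$ with $k>0$. Condition (S1) is part of Lemma \ref{lem:positive}.

The set $\fq=\{W\in\g_\C\mid Wf\in\C f\}$ is a complex subalgebra containing $\g^{0,1}$. By Lemma \ref{lem:positive}, it equals $\{W\mid D_Wf=0\}$, and $\fq\cap\g=\h$. For $x\in\h$ and $y\in\g$,
\[ i\big([x,Jy]-J[x,y]\big)=[x,y+iJy]-\big([x,y]+iJ[x,y]\big)\in\fq. \]
This proves (S2).

By Theorem \ref{thm:obstruction} we have $\fr\subset\fl$, so $\s$ is semisimple. Using a Levi decomposition we write $\g=\s\ltimes\fl$. Then $\psi([\s,\fl])=0$, and $\fu=\h\cap\s$ is the centralizer in $\s$ of the element $z$ defined by $\psi|_\s=B(z,\cdot)$. Let $U$ be the identity component of the stabilizer of $z$ in $S$.

We check that $U$ is compact, by the classical argument for homogeneous K\"ahler manifolds (cf.\ \cite{Bo}). The action of $\fu$ on $\s/\fu=\g/\h$ preserves $d\psi$, and it preserves $J$ by (S2). So it preserves the inner product induced by $Q$, and $S/U$ has an invariant Riemannian metric. The action of $S$ on $S/U$ is effective, because $\fu$ contains no nonzero ideal of $\s$ and $S$ has trivial center. Hence the isotropy representation embeds $\fu$ in $\mathfrak{so}(\s/\fu)$. In particular $\fu$ is a compact Lie algebra, and for $0\neq x\in\fu$,
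\[ B(x,x)=\Tr\big((\ad x)^2|_\fu\big)+\Tr\big((\ad x)^2|_{\s/\fu}\big)<0. \]
Thus $\s=\fu\oplus\fu^\perp$, and $U$ preserves the inner product given by $-B$ on $\fu$ and by $Q$ on $\fu^\perp$. Being closed in $\GL(\s)$, the group $U$ is compact.

Let $U'\supset U$ be a maximal compact subgroup of $S$. It is connected, and by Lemma \ref{lem:weyl} its Lie algebra centralizes $z$. Hence $U'=U$. Finally, a compact ideal of $\s$ lies in the Lie algebra of every maximal compact subgroup. So it lies in $\fu$ and must be zero.
\end{proof}

Assume now that $(\g,J)$ is of symmetric type, and put
\[ H=p^{-1}(U),\qquad X=G/H=S/U. \]
By (S2), $J$ induces an invariant complex structure on $X$ for which the projection $q:G\to X$ is holomorphic. By (S1) and (S3), $X$ is a Hermitian symmetric space of noncompact type, possibly a point, and $\dim_\C X=\frac12\rank d\psi$. Since $X$ is contractible, $H$ is connected and simply connected. Its Lie algebra is $\h$ and $\psi([\h,\h])=0$, so there is a character
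\[ \chi:H\to\Sph^1\quad\text{with differential}\quad\tfrac i2\psi|_\h. \]
When $\s=0$ this is the character of \S\ref{S:solv}.

\begin{theorem}\label{thm:main}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected Lie group, with an invariant complex structure $J$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa(M)\geq0$;
\item[(ii)] $K_M$ is semiample;
\item[(iii)] $(\g,J)$ is of symmetric type, $p(\Gamma)$ is discrete in $S$, and $\chi(\Gamma\cap\ker p)$ is finite.
\end{enumerate}
In this case $Y=p(\Gamma)\backslash X$ is a normal projective variety, a positive power of $K_M$ is the pullback of an ample line bundle under the natural map $M\to Y$, and
\[ Y\cong\operatorname{Proj}\bigoplus_{k\geq0}H^0(M,K_M^k),\qquad \kappa(M)=\tfrac12\rank d\psi. \]
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). By Proposition \ref{prop:sym}, we may assume throughout that $(\g,J)$ is of symmetric type.

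Let $L$ be the homogeneous Hermitian line bundle on $X$ whose sections are the functions $f$ on $G$ with $f(gh)=\chi(h)^{-1}f(g)$ for $h\in H$. Since $\psi$ is $\Ad(H)$-invariant, $f\mapsto df+\frac i2f\psi$ is an invariant unitary connection on $L$. Its curvature $\Theta$ satisfies $q^*\Theta=\frac i2d\psi$. So $\Theta$ has type $(1,1)$ and $i\,q^*\Theta(x,Jx)=\frac12Q(x,x)$. Hence $L$ is a positive holomorphic line bundle. By \eqref{eq:dsigma}, the map $f\mapsto f\sigma$ gives a $G$-equivariant holomorphic isomorphism $q^*L\cong K_G$. By Lemma \ref{lem:positive}, every $f\in\V_k$ satisfies $f(gh)=\chi(h)^{-k}f(g)$. Therefore
\begin{equation}\label{eq:automorphic}
H^0(M,K_M^k)=H^0(X,L^k)^\Gamma,\qquad k\geq1.
\end{equation}
An element $g\in\ker p$ acts trivially on $X$. It thus acts on $L$ by a holomorphic function of modulus one, that is, by a constant. Evaluating at the base point shows that this constant is $\chi(g)$.

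\smallskip
(i)$\Rightarrow$(iii). Let $0\neq f\in H^0(X,L^k)^\Gamma$ with $k>0$. By the last observation, $\chi^k=1$ on $\Gamma\cap\ker p$. Let $\Lambda$ be the closure of $p(\Gamma)$. The invariant measure of $M$ pushes forward to $\Lambda\backslash S$, so $\operatorname{Lie}(\Lambda)$ is an ideal of $\s$ by Theorem \ref{thm:borel}. Accordingly $X=X'\times X''$ as a Hermitian symmetric space, where the identity component of $\Lambda$ acts transitively on $X'$ and trivially on $X''$. The function $|f|$ on $X$ is $\Lambda$-invariant, hence it is a nonzero constant on some slice $X'\times\{x''\}$. A line bundle with a holomorphic section of constant nonzero length is flat. As $L$ is positive, $X'$ is a point. Thus $\operatorname{Lie}(\Lambda)=0$ and $p(\Gamma)$ is discrete.

\smallskip
(iii)$\Rightarrow$(ii). Now $\Lambda=p(\Gamma)$ is a uniform lattice in $S$. If $m$ is the order of $\chi(\Gamma\cap\ker p)$, the action of $\Gamma$ on $L^m$ factors through $\Lambda$. By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda_1$ of finite index $e$. The bundle $L^m$ descends to a positive line bundle on the compact manifold $\Lambda_1\backslash X$, and this bundle is ample by Kodaira's embedding theorem. Dividing by the finite group $\Lambda/\Lambda_1$, we see that $Y$ is a normal projective variety and that $L^{me}$ descends to an ample line bundle $\mathcal A$ on $Y$. The pullback of $\mathcal A$ to $M$ is $K_M^{me}$, so $K_M$ is semiample.

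Finally, \eqref{eq:automorphic} gives $H^0(M,K_M^{jme})=H^0(Y,\mathcal A^j)$ for all $j\geq1$. This proves the remaining assertions.
\end{proof}

\begin{example}\label{ex:sl2}
Let $0\leq 3r\leq2n$ and $\g=\mathfrak{sl}(2,\R)^{r}\oplus\R^{2n-3r}$. In the $j$-th simple factor take a basis with
\[ [z_j,x_j]=y_j,\qquad[z_j,y_j]=-x_j,\qquad[x_j,y_j]=-z_j. \]
Set $Jx_j=y_j$, and let $J$ be any complex structure on the even-dimensional vector space $\ft=\operatorname{span}\{z_1,\ldots,z_r\}\oplus\R^{2n-3r}$. Then $\g^{1,0}$ is a subalgebra, since $[z_j,x_j-iy_j]=i(x_j-iy_j)$. We have $\psi(z_j)=-2$, and $\psi$ vanishes on $x_j$, $y_j$ and $\R^{2n-3r}$. So $Q(x_j,x_j)=2$ and $\h=\ft$, and $(\g,J)$ is of symmetric type with $S=\operatorname{PSL}(2,\R)^r$.

Let $\Gamma=\widetilde\Lambda\times\Z^{2n-3r}$, where $\widetilde\Lambda$ is the preimage of a uniform lattice of $S$ in the universal cover of $S$. Then $\Gamma\cap\ker p$ is generated by $\Z^{2n-3r}$ and the elements $\exp(2\pi z_j)$, on all of which $\chi=1$. Hence $\kappa(\Gamma\backslash G)=r$.
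\end{example}

\begin{corollary}\label{cor:bound}
A compact quotient $M=\Gamma\backslash G$ of complex dimension $n$, with an invariant complex structure, satisfies $\kappa(M)\leq\frac{2n}3$. Every integer between $0$ and $\frac{2n}3$ is attained.
\end{corollary}

\begin{proof}
Suppose that $\kappa(M)=r\geq0$. Let $\ell$ be the real rank of $\s$ and let $d$ be the number of its positive restricted roots, counted with multiplicity. Then $2r=\dim_\R X=\ell+d$ and $\dim\fu\geq d\geq\ell$. Hence $\dim\fu\geq r$ and $2n\geq\dim\s\geq3r$. The second statement is Example \ref{ex:sl2}.
\end{proof}

\begin{remark}
Neither condition on $\Gamma$ in Theorem \ref{thm:main}(iii) can be dropped. Example \ref{ex:intro} shows this for the finiteness condition. For discreteness, take the product of the group in Example \ref{ex:sl2}, for $n=2$ and $r=1$, with the complex Lie group $\SL(2,\C)$. It is still of symmetric type, with $S=\operatorname{PSL}(2,\R)$. The product of the lattice in that example with a uniform lattice of $\SL(2,\C)$ gives $\kappa=1$. A lattice obtained instead from an irreducible uniform lattice of $\operatorname{PSL}(2,\R)\times\SL(2,\C)$ has dense image in $S$, and gives $\kappa=-\infty$.
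\end{remark}

\section{Hypercomplex manifolds with torsion canonical bundles}\label{S:hcpx}

In this section we study Verbitsky's question, first for compact quotients of Lie groups and then for all compact hypercomplex manifolds.

A hypercomplex structure on a connected manifold $M^{4n}$ consists of complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. Each $a\in\Sph^2\subset\R^3$ gives a complex structure $J_a=a_1J_1+a_2J_2+a_3J_3$, whose canonical bundle we denote by $K_a$. The Obata connection $\nabla$ is the unique torsion-free connection for which all the $J_a$ are parallel \cite{Ob}. Its holonomy lies in $\GL(n,\HH)$, and $M$ is an \textit{$\SL(n,\HH)$-manifold} if it lies in $\SL(n,\HH)=\GL(n,\HH)\cap\SL(4n,\R)$. This means that there is a parallel volume form.

Given a positive volume form $\nu$, define a real 1-form $\theta$ by $\nabla\nu=2\theta\otimes\nu$. The complex determinant of an element of $\GL(n,\HH)$, with respect to any $J_a$, is the positive square root of its real determinant. Hence a fixed nonzero $(2n,0)$-form on $(\HH^n,J_a)$, read in the quaternionic frames of volume one, defines a nowhere vanishing smooth section $\Omega_a$ of $K_a$, and
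\begin{equation}\label{eq:Omega}
\nabla\Omega_a=\theta\otimes\Omega_a,\qquad d\Omega_a=\theta\wedge\Omega_a
\end{equation}
(cf.\ \cite{Ve} and \cite[\S2]{FG}). In particular, every $K_a$ is trivial on an $\SL(n,\HH)$-manifold.

Conversely, let $M$ be compact with one trivial $K_a$. It is known that $M$ is an $\SL(n,\HH)$-manifold if it has an HKT metric \cite{Ve} or, more generally, a quaternionic Gauduchon metric \cite[Theorem 1.1]{FG}. The same is true for solvmanifolds on which the trivializing section is invariant \cite{GT}. The results below assume neither a special metric nor an invariant section.

\subsection{Invariant hypercomplex structures}

\begin{theorem}\label{thm:two}
Let $M^{4n}=\Gamma\backslash G$ carry an invariant hypercomplex structure. If $\kappa(M,J_a)\geq0$ and $\kappa(M,J_b)\geq0$ for some $a,b\in\Sph^2$ with $b\neq\pm a$, then $M$ is an $\SL(n,\HH)$-manifold.
\end{theorem}

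\begin{proof}
Let $c$ range over the great circle through $a$ and $b$, and let $\psi_c$ and $F_c$ be the Koszul form and the function of \S\ref{S:obs} associated with $J_c$. The form $\psi_c$ depends linearly on $c$. By Theorem \ref{thm:obstruction}, $\psi_a$ and $\psi_b$ vanish on $\n$, so every $\psi_c$ does.

\smallskip
\textit{Step 1: $F_c$ descends to $G/N$.} For $x\in\n_\C$ put $u_x=xF_c$. With $W$ and $Z$ as in the system $(E_1)$ for $J_c$,
\[ Wu_x=\tfrac i2\psi_c(W)u_x+u_{[W,x]},\qquad Z^ru_x=\tfrac i2\psi_c(Z)u_x. \]
Near the identity, these equations express all first derivatives of the functions $u_x$ linearly in terms of the same functions. Since $u_x(1)=\frac i2\psi_c(x)=0$, they vanish near the identity, and hence everywhere by analyticity.

\smallskip
\textit{Step 2: $\psi_a$ and $\psi_b$ are closed.} The Lie algebra $\g/\n$ is reductive. Let $\fa$ be one of its simple ideals, with Killing form $B$, and write $\psi_c|_\fa=B(z_c,\cdot)$ with $z_c\in\fa$. We have to show that $z_a=z_b=0$.

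The Casimir element $\mathcal C$ of $\fa$ is a bi-invariant differential operator on $G/N$. So, for $j=1,2$, the function $\mathcal C(F_c^j)$ solves $(E_j)$, and $\mathcal C(F_c^j)=\lambda_j(c)F_c^j$ by Lemma \ref{lem:F}. Now $F_c^j$ belongs to the space of $N$-invariant matrix coefficients of $(\alt^{2n}\g_\C)^{\otimes j}$, which is finite-dimensional and independent of $c$. Hence the continuous function $\lambda_j$ takes finitely many values, so it is constant. The Leibniz rule at the identity gives $\lambda_2=2\lambda_1-\frac12B(z_c,z_c)$. Thus $B(z_c,z_c)$ is a constant $r$, and by polarization
\begin{equation}\label{eq:angle}
B(z_a,z_b)=r\,(a\cdot b).
\end{equation}

Suppose that $z_a\neq0$. By Proposition \ref{prop:sym}, the centralizer $\fu$ of $z_a$ in $\fa$ is the compact part of a Cartan decomposition $\fa=\fu\oplus\fp$. In particular $r<0$. Then $z_b\neq0$, and its centralizer has the same property, so it equals $e^{\ad x}\fu$ for some $x\in\fp$. As $\fa$ is simple, the center of $\fu$ is $\R z_a$. Hence $z_b=\pm e^{\ad x}z_a$. Since $(\ad x)^2$ is a nonnegative symmetric operator on $(\fu,-B)$,
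\[ |B(z_a,z_b)|=-B\big(z_a,\cosh(\ad x)z_a\big)\geq|r|. \]
This contradicts \eqref{eq:angle}. Thus $z_a=0$, and likewise $z_b=0$.

\smallskip
\textit{Step 3: conclusion.} By linearity every $\psi_c$ is closed. Fix $x\in\g$. By Lemma \ref{lem:eigen}, the continuous function $c\mapsto\psi_c(x)$ takes finitely many values, so it is constant. It is also odd, so it is zero. Now choose $\nu$ invariant. Then $\Omega_a$ is invariant, and $d\Omega_a=0$ by \eqref{eq:dsigma}. By \eqref{eq:Omega} the real form $\theta$ has type $(1,0)$, so $\theta=0$.
\end{proof}

In view of \cite[Example 6.3]{AT}, the two complex structures in Theorem \ref{thm:two} cannot be reduced to one.

\subsection{Arbitrary compact hypercomplex manifolds}

We begin by choosing one volume form adapted to all the torsion canonical bundles at once. The trace identity in the proof expresses the known fact that the Chern scalar curvature of a hyperhermitian metric is the same for all $J_a$ \cite[\S2]{FG}.

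\begin{lemma}\label{lem:volume}
A compact hypercomplex manifold has a volume form $\nu$ with the following property. Whenever $K_a^k$ is trivial, with $a\in\Sph^2$ and $k\geq1$, the form $\theta\circ J_a$ is closed and has periods in $\frac{2\pi}k\Z$.
\end{lemma}

\begin{proof}
Start with any $\nu$, and let $f\Omega_a^k$ be holomorphic and nowhere zero. Write $df/f=-k(du_a+i\beta)$, with $u_a=-\frac1k\log|f|$. The real form $\beta$ is closed and has periods in $\frac{2\pi}k\Z$. By \eqref{eq:Omega}, the form $\theta-du_a-i\beta$ has type $(1,0)$ for $J_a$, which means that $\beta=(\theta-du_a)\circ J_a$.

Fix a Riemannian metric $g$ for which all the $J_a$ are orthogonal, and let $\{e_j\}$ be a local orthonormal frame. As $\nabla$ is torsion-free and $\nabla J_a=0$, every 1-form $\xi$ satisfies
\[ \sum_jd(\xi\circ J_a)(e_j,J_ae_j)=-2\Tr_g\nabla\xi. \]
Taking $\xi=\theta-du_a$ gives $\Tr_g\nabla du_a=\Tr_g\nabla\theta$. The right-hand side does not depend on $a$. By Hopf's maximum principle, any two of the functions $u_a$ differ by a constant. Replacing $\nu$ by $e^{-2u_a}\nu$ replaces $\theta$ by $\theta-du_a$, and the lemma follows.
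\end{proof}

\begin{theorem}\label{thm:three}
Let $M^{4n}$ be a compact hypercomplex manifold. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is an $\SL(n,\HH)$-manifold;
\item[(ii)] the canonical bundles of $J_1$, $J_2$ and $J_3$ are trivial;
\item[(iii)] $K_a$ is holomorphically torsion for three linearly independent vectors $a\in\Sph^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only have to prove that (iii) implies (i). Take $\nu$ as in Lemma \ref{lem:volume}. We suppose that the open set $M^*=\{\theta\neq0\}$ is not empty, and derive a contradiction.

\smallskip
\textit{Step 1: a map to a $3$-torus.} Put $\beta_j=\theta\circ J_j$. By (iii) and Lemma \ref{lem:volume}, the $\R^3$-valued form $(\beta_1,\beta_2,\beta_3)$ is closed, and its periods lie in a lattice $\Lambda\subset\R^3$. Rotating the triple $(J_1,J_2,J_3)$ by an element of $\operatorname{SO}(3)$ rotates $\Lambda$ and does not change $\theta$. So we may assume that the first coordinate axis contains a nonzero vector of $\Lambda$. We use coordinates $(t,z)$ on $\R^3=\R\times\C$ and set
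\[ \alpha=\beta_2+i\beta_3,\qquad\gamma=\theta-i\beta_1. \]
Both forms have type $(1,0)$ for $J_1$, and
\begin{equation}\label{eq:J2}
\alpha\circ J_2=-\bar\gamma,\qquad\gamma\circ J_2=\bar\alpha.
\end{equation}
Integration gives a map $\phi:M\to\R^3/\Lambda$ with $\phi^*dt=\beta_1$ and $\phi^*dz=\alpha$. On $M^*$ the forms $\theta,\beta_1,\beta_2,\beta_3$ are pointwise independent, so $\phi$ is a submersion there.

The projection $\Lambda'$ of $\Lambda$ to $\C$ is a lattice. The induced map $h:M\to\C/\Lambda'$ is $J_1$-holomorphic, and its set of regular points is $M^*$. By Sard's theorem, the nonempty open set $h(M^*)$ contains a regular value. Its preimage $Y\subset M^*$ is a nonempty compact $J_1$-complex manifold of dimension $2n-1$, possibly disconnected. Moreover $Y=\phi^{-1}(C)$, where $C\subset\R^3/\Lambda$ is a circle in the $t$-direction consisting of regular values of $\phi$.

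Let $\Omega$ be the form in \eqref{eq:Omega} for $J_1$. On $M^*$ we can write $\Omega=\alpha\wedge\gamma\wedge\Psi$, with $\Psi$ a smooth $(2n-2,0)$-form. Put $\Xi=\gamma\wedge\Psi$. Its restriction to $Y$ is a nowhere vanishing $(2n-1,0)$-form, so
\begin{equation}\label{eq:nonzero}
\int_Y\Xi\wedge\overline\Xi\neq0.
\end{equation}

\smallskip
\textit{Step 2: an identity depending on a parameter.} For a complex differential form $\omega$ and $\zeta\in\C$, let $\omega_\zeta$ be the form obtained by applying $1+\zeta J_2$ to every argument of $\omega$. This operation respects wedge products. It also commutes with $\nabla$, so $\nabla\Omega_\zeta=\theta\otimes\Omega_\zeta$ and $d\Omega_\zeta=\theta\wedge\Omega_\zeta$. By \eqref{eq:J2}, $\alpha_\zeta=\alpha-\zeta\bar\gamma$ and $\gamma_\zeta=\gamma+\zeta\bar\alpha$. Hence
\[ \alpha_\zeta+\zeta\gamma_\zeta=\phi^*\eta,\qquad\theta-\gamma_\zeta=\phi^*\lambda, \]
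where, for fixed $\zeta$, the closed forms $\eta$ and $\lambda$ on the torus are
\[ \eta=dz-2i\zeta\,dt+\zeta^2d\bar z,\qquad\lambda=i\,dt-\zeta\,d\bar z. \]
Since $\gamma_\zeta\wedge\Xi_\zeta=0$, we have $\Omega_\zeta=\phi^*\eta\wedge\Xi_\zeta$ and $d\Omega_\zeta=\phi^*\lambda\wedge\Omega_\zeta$ on $M^*$. Therefore
\begin{equation}\label{eq:key}
\phi^*\eta\wedge\big(d\Xi_\zeta-\phi^*\lambda\wedge\Xi_\zeta\big)=0.
\end{equation}

\smallskip
\textit{Step 3: the periods of $\Xi$ on the fibers vanish.} Let $O$ be a small ball of regular values of $\phi$ around a point of $C$. By Ehresmann's theorem, $\phi^{-1}(O)\cong O\times\Sigma$, where $\Sigma$ is the fiber. For a smooth $(2n-1)$-cycle $\delta$ in $\Sigma$, define
\[ P(x,\zeta)=\int_{\{x\}\times\delta}\Xi_\zeta,\qquad x=(t,z)\in O. \]
This is a polynomial in $\zeta$ of degree at most $2n-1$, with smooth coefficients. Integration over $\delta$ commutes with $d$ and with left multiplication by forms on $O$. So \eqref{eq:key} gives $\eta\wedge(dP-P\lambda)=0$, that is, $dP-P\lambda=(\partial_zP)\,\eta$. Comparing the coefficients of $dt$ and $d\bar z$, we get
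\begin{equation}\label{eq:periods}
(\partial_t-i)P=-2i\zeta\,\partial_zP,\qquad\partial_{\bar z}P+\zeta P=\zeta^2\partial_zP.
\end{equation}
Eliminating $\partial_zP$ gives $\zeta(\partial_t+i)P=-2i\,\partial_{\bar z}P$, and by iteration
\[ \zeta^{2n}(\partial_t+i)^{2n}P=(-2i\,\partial_{\bar z})^{2n}P. \]
The right-hand side has degree less than $2n$ in $\zeta$. Hence $(\partial_t+i)^{2n}P=0$. On the other hand, $P_0=P(\cdot,0)$ satisfies $\partial_tP_0=iP_0$, by \eqref{eq:periods}. Thus $(2i)^{2n}P_0=0$. We conclude that $\Xi$ has integral zero over every $(2n-1)$-cycle in a fiber of $\phi:Y\to C$.

\smallskip
\textit{Step 4: conclusion.} On $Y$ consider the operator $d'=d-i\beta_1\wedge\cdot\,$. It satisfies $d'\circ d'=0$ and
\begin{equation}\label{eq:leibniz}
d(\omega_1\wedge\overline{\omega_2})=d'\omega_1\wedge\overline{\omega_2}+(-1)^{\deg\omega_1}\omega_1\wedge\overline{d'\omega_2}.
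\end{equation}
For $\zeta=0$, equation \eqref{eq:key} says that $d\Xi-i\beta_1\wedge\Xi$ is divisible by $\alpha$. So $d'\Xi=0$ on $Y$.

Cover $C$ by two open arcs $I_1,I_2$, and choose a branch of $t$ on each. On $\phi^{-1}(I_j)\cong I_j\times\Sigma$ the form $e^{-it}\Xi$ is closed. By Step 3 it has no periods, so it is exact. Thus $\Xi=d'\xi_j$ on $\phi^{-1}(I_j)$, for some form $\xi_j$. Choose smooth functions $\rho_j$ with compact support in $I_j$, such that every point of $C$ has a neighborhood on which $\rho_1\equiv1$ or $\rho_2\equiv1$. The forms
\[ \Xi^{(j)}=\Xi-d'\big((\rho_j\circ\phi)\,\xi_j\big),\qquad j=1,2, \]
are defined on all of $Y$ and are $d'$-closed. At each point of $Y$ at least one of them vanishes. By \eqref{eq:leibniz} and Stokes' theorem,
\[ \int_Y\Xi\wedge\overline\Xi=\int_Y\Xi^{(1)}\wedge\overline{\Xi^{(2)}}=0. \]
This contradicts \eqref{eq:nonzero}. Hence $\theta=0$, and $\nu$ is parallel.
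\end{proof}

\begin{remark}
Equations of the form \eqref{eq:periods} describe the sections of the exponential line bundles in Hitchin's twistor theory of $\R^3$ \cite{Hi}. Step 3 was suggested by the absence of global sections of those bundles.
\end{remark}

\begin{remark}
Let $M$ be a compact hypercomplex manifold which is not an $\SL(n,\HH)$-manifold. By Theorem \ref{thm:three}, the points $a\in\Sph^2$ for which $K_a$ is torsion lie on a great circle. For invariant structures on $\Gamma\backslash G$ there is at most one pair $\pm a$ of such points, by Theorem \ref{thm:two}. We do not know whether this stronger conclusion holds without the invariance assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} A. Andrada, A. Tolcachier, On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry, \textit{Transform. Groups} \textbf{31} (2026), 1--33.

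\bibitem{BDV} M. L. Barberis, I. G. Dotti, M. Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, \textit{Math. Res. Lett.} \textbf{16} (2009), 331--347.

\bibitem{Bo} A. Borel, K\"ahlerian coset spaces of semisimple Lie groups, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{40} (1954), 1147--1151.

\bibitem{FOU} A. Fino, A. Otal, L. Ugarte, Six dimensional solvmanifolds with holomorphically trivial canonical bundle, arXiv:1401.0512.

\bibitem{FG} E. Fusi, G. Gentili, Special metrics in hypercomplex geometry, arXiv:2401.13056.

\bibitem{Ge} A. Geng, When are radicals of Lie groups lattice-hereditary?, \textit{New York J. Math.} \textbf{21} (2015), 321--331.

\bibitem{GT} G. Gentili, N. Tardini, HKT manifolds: Hodge theory, formality and balanced metrics, arXiv:2207.09168.

\bibitem{GP} F. Giusti, F. Podest\`a, Real semisimple Lie groups and balanced metrics, arXiv:2106.14557.

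\bibitem{He} S. Helgason, \textit{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Hi} N. J. Hitchin, Monopoles and geodesics, \textit{Comm. Math. Phys.} \textbf{83} (1982), 579--602.

\bibitem{HP} T. Holt, R. Piovani, Left-invariant almost complex structures on the higher dimensional Kodaira--Thurston manifolds, arXiv:2310.09027.

\bibitem{Ko} J.-L. Koszul, Sur la forme hermitienne canonique des espaces homog\`enes complexes, \textit{Canad. J. Math.} \textbf{7} (1955), 562--576.

\bibitem{Li} W. Lisiecki, A classification of coherent state representations of unimodular Lie groups, \textit{Bull. Amer. Math. Soc.} \textbf{25} (1991), 37--43.

\bibitem{Mo} G. D. Mostow, Arithmetic subgroups of groups with radical, \textit{Ann. of Math.} \textbf{93} (1971), 409--438.

\bibitem{Ne} K.-H. Neeb, Coherent states, holomorphic extensions, and highest weight representations, \textit{Pacific J. Math.} \textbf{174} (1996), 497--542.

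\bibitem{Ob} M. Obata, Affine connections on manifolds with almost complex, quaternion or Hermitian structure, \textit{Japan. J. Math.} \textbf{26} (1956), 43--77.

\bibitem{Ra} M. S. Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Tol} A. Tolcachier, Six-dimensional complex solvmanifolds with non-invariant trivializing sections of their canonical bundle, arXiv:2412.02325.

\bibitem{To} V. Tosatti, Non-K\"ahler Calabi--Yau manifolds, arXiv:1401.4797.

\bibitem{Ve} M. Verbitsky, Hypercomplex manifolds with trivial canonical bundle and their holonomy, arXiv:math/0406537.

\end{thebibliography}

\end{document}
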